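# Risk attitude and the size of the rationalisable set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greater risk-aversion is known to enlarge the set of rationalisable actions. We determine by how much, in two-player games with $n$ actions per player and i.i.d. payoffs. If payoffs have a finite mean, then every action is rationalisable with probability tending to one. If payoffs are bounded below and have tail index $\alpha<1$, then there is a phase transition at $\alpha=1/2$: the number of rationalisable actions is of order $n$ above this value, $n^{3/4}$ at it (under a second-order tail condition), and $n^{1/2}$ below it. We find the limiting fraction or the limit law in each regime. We also locate the transition when the players' risk attitudes differ, and find a sharp threshold for bounded payoffs in unbalanced games.

## 1 Introduction

Dominance reasoning is useful insofar as it rules actions out. How many it rules out depends on risk attitudes, because an action may be dominated by a mixture, and mixtures are risky. The *direction* of this dependence is well understood. Weinstein (2016) and Battigalli, Cerreia-Vioglio, Maccheroni and Marinacci (2016) showed that concave transformations of payoffs enlarge the undominated set. Curello, Sinander and Whitmeyer (2026) showed that, degenerate transformations aside, only increased risk-aversion does so in every problem. These results are silent on *magnitude*: they do not say whether a change of risk attitude adds no actions or nearly all of them.

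In this paper, we determine the magnitude in typical large games. Two players have $n$ actions each, and all payoffs are drawn independently from a distribution $F$. For every atomless $F$, ordinal preferences are uniformly random. Changing $F$ therefore changes risk attitudes and nothing else.

Our main theorem shows that the effect of risk attitude is highly uneven. If $F$ has a finite mean, then with probability tending to one, no action is eliminated. Suppose instead that $F$ is bounded below, with an upper tail decaying like $u^{-\alpha}$, where $\alpha<1$. Concave transformations raise $\alpha$. The first round of elimination now removes a fraction of the actions which varies smoothly with $\alpha$, but the outcome of iterated elimination does not vary smoothly. For $\alpha>1/2$, a positive fraction survives. For $\alpha<1/2$, about $\sqrt n$ actions survive, the same order as if players could hold only point beliefs. At $\alpha=1/2$, about $n^{3/4}$ survive.

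The transition reflects a contest between two forces. Two of the opponent's actions may have the same best response, which shrinks the surviving set. They may also jointly justify a third, compromise action, which enlarges it. Risk-aversion makes compromises more frequent, and the two forces balance at $\alpha=1/2$.

We apply our results to constant risk-aversion and to Pareto frontiers. In two extensions, we find the phase boundary for players with different risk attitudes, and show that with bounded payoffs, dominance starts to bite when one player has exponentially more actions than the other, at a rate which strictly increases with risk-aversion.

### 1.1 Related literature

We take the question from Curello, Sinander and Whitmeyer (2026) and the two papers on which they build. Weinstein (2016) also identified the limits of the rationalisable set of a fixed game under extreme risk attitudes. We describe the passage between the extremes as the game grows large.

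The closest paper is Pei and Takahashi (2019). They show that the number of point-rationalisable actions in a random $n\times n$ game is of order $\sqrt n$. They bound the number of rationalisable actions between this number and the number of actions not dominated by a pure action, and show that each bound is attained by some payoff distribution. They also prove that all actions are asymptotically rationalisable if payoffs have a finite third moment. We reduce three moments to one, which is best possible, and determine what happens between their bounds. We know of no earlier result exhibiting the transition at $1/2$ or the order $n^{3/4}$.

Alon, Rudov and Yariv (2021) study iterated dominance in random games, mainly by pure actions. They point out the central difficulty, which is that the actions surviving a round form a selected sample. Proposition 1 below removes this difficulty when the players' payoffs are independent. It extends a use of independence that they make for $2\times n$ games.

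Our treatment of the critical case is in the spirit of work on cores and critical windows in random graphs (Pittel, Spencer and Wormald, 1996; Aldous, 1997). Our result on unbalanced games is a one-sided counterpart of the volume thresholds for random polytopes of Dyer, Füredi and McDiarmid (1992) and Gatzouras and Giannopoulos (2009), and borrows their large-deviations approach.

### 1.2 Roadmap

Section 2 collects background, and section 3 describes the model. Section 4 states the main result, Theorem 1, and two propositions behind it. Section 5 gives the applications, and section 6 the extensions (Theorems 2 and 3). The remaining proofs are in the appendices.

## 2 Background

In this section, we record the direction of the comparative statics, and some facts about stable laws.

### 2.1 Risk-aversion and dominance

Given finite sets $X$ of actions and $S$ of cases and a payoff $U:X\times S\to\mathbf R$, write $\mathrm{NSD}(X,S,U)$ for the set of actions that no mixture strictly beats in every case. These are exactly the best responses to beliefs on $S$ (Pearce, 1984).

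**Monotonicity theorem** (Weinstein, 2016; Battigalli et al., 2016). Let $\phi$ be strictly increasing on an interval containing all payoffs. If $\phi$ is concave, then $\mathrm{NSD}(X,S,U)\subseteq\mathrm{NSD}(X,S,\phi\circ U)$. If $\phi$ is convex, then the reverse inclusion holds. The same inclusions hold for rationalisable sets in games.

### 2.2 Stable subordinators

Take a Poisson process of unit intensity on $(0,\infty)^2$, and call the coordinates of a point $(t,y)$ its *time* and *height*. For $\alpha\in(0,1)$, let $\sigma_\alpha(t)$ be the sum of $y^{-1/\alpha}$ over the points with time at most $t$. This is the $\alpha$-stable subordinator. Define
$$h_\alpha(b):=\mathbf P(\sigma_\alpha(b)\ge1)=\sum_{j\ge1}\frac{(-1)^{j+1}\,\Gamma(1-\alpha)^j}{j!\,\Gamma(1-j\alpha)}\,b^j. \tag{1}$$
The series is the classical one for the stable tail. It is entire in $b$, and converges locally uniformly in $(\alpha,b)$. In particular, $h_{1/2}(b)=\operatorname{erf}(b\sqrt\pi/2)$. By scaling, $\mathbf P(\sigma_\alpha(t)\ge z)=h_\alpha(tz^{-\alpha})$.

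Call a point a *win* if its height is at most $1$. Let $W(t)$ count the wins up to time $t$, and let $Y_\alpha(t)$ be the part of $\sigma_\alpha(t)$ contributed by the other points. Then $W$ and $Y_\alpha$ are independent, and
$$\{\sigma_\alpha(t)<z\}=\{W(t)=0,\ Y_\alpha(t)<z\}\qquad\text{for }z\le1. \tag{2}$$
Finally, let
$$\kappa(\alpha):=1-\frac{\Gamma(1-\alpha)^2}{\Gamma(1-2\alpha)}.$$
This is positive and strictly increasing, with $\kappa(1/2)=1$ (Lemma 1 in appendix A).

Up to a rescaling of $b$, $h_\alpha$ is the distribution function of the Mittag-Leffler law. We use the following result about it.

**Ferreira–Simon theorem** (Ferreira and Simon, 2022, Theorems A and B). The density $h_\alpha'$ is unimodal on $(0,\infty)$ for every $\alpha\in(0,1)$. It is log-concave if and only if $\alpha\le\alpha_*=0.771667\ldots$

## 3 Setup

In this section, we describe the random game and the payoff distributions that we consider.

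### 3.1 Environment

Each of two players has action set $[n]:=\{1,\dots,n\}$. Player $i$ earns $U_i(x,s)$ when she plays $x$ and her opponent plays $s$. The $2n^2$ payoffs are independent draws from $F$.

For non-empty $S\subseteq[n]$, let $N_i(S):=\mathrm{NSD}([n],S,U_i)$, and let $N_i(\varnothing):=\varnothing$. The map $N_i$ is increasing. The *rationalisable* sets (Bernheim, 1984; Pearce, 1984) are the largest $A_1,A_2\subseteq[n]$ with $A_1\subseteq N_1(A_2)$ and $A_2\subseteq N_2(A_1)$. Our object of study is
$$R_n:=|A_1|.$$
We write 'w.h.p.' for 'with probability tending to one', and $\Rightarrow$ for convergence in distribution.

### 3.2 Payoff distributions

**Definition 1.** $F$ has *tail index* $\alpha\in(0,\infty)$ if its support is bounded below, it has a continuous positive density $f$ for large $u$, and $uf(u)/(1-F(u))\to\alpha$ as $u\to\infty$.

**Definition 2.** $F$ is *critical* if its support is bounded below and $1-F(u)=cu^{-1/2}+O(1/u)$ as $u\to\infty$, for some $c>0$.

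Both properties are unaffected by adding a constant to payoffs, as is $R_n$. Raising positive payoffs to the power $\gamma$ divides the tail index by $\gamma$. A higher index thus corresponds to greater aversion to risks over high payoffs.

**Example 1.** The Pareto law $1-u^{-\alpha}$ and the Fréchet law $\exp(-u^{-\alpha})$ have tail index $\alpha$. Both are critical when $\alpha=1/2$.

## 4 Main theorem

**Theorem 1.** Let $n\to\infty$.

**(a)** If $\int\max\{u,0\}\,\mathrm dF(u)<\infty$, then $R_n=n$ w.h.p. If $F$ has tail index $\alpha\ge1$, then $R_n/n\to1$ in probability.

**(b)** If $F$ has tail index $\alpha\in(1/2,1)$, then $R_n/n\to b^*(\alpha)$ in probability, where $b^*(\alpha)$ is the unique solution in $(0,1)$ of $h_\alpha(b)=b$. Moreover, $b^*(\alpha)\sim12(\alpha-1/2)$ as $\alpha\downarrow1/2$, and $b^*(\alpha)\to1$ as $\alpha\uparrow1$.

**(c)** If $F$ is critical, then for a standard Brownian motion $B$,
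$$\frac{R_n}{n^{3/4}}\Rightarrow\sup\left\{t\ge0:B(2t^2)\ge\tfrac{\pi}{6}t^3\right\}.$$
More generally, fix $\lambda\in\mathbf R$ and let $\alpha_n:=\frac12+\lambda n^{-1/4}$. If payoffs are drawn from a critical $F$ on $(0,\infty)$ and then raised to the power $1/(2\alpha_n)$, the same holds with $B(2t^2)+2\pi\lambda t^2$ in place of $B(2t^2)$.

**(d)** If $F$ has tail index $\alpha\in(0,1/2)$, then $R_n^2/n\Rightarrow\tau$, where $\tau$ has density
$$(1-\kappa)\,e^{-(1+\kappa)v}\,I_0\!\left(2\sqrt\kappa\,v\right),\qquad v>0. \tag{3}$$
Here $\kappa=\kappa(\alpha)$, and $I_0(z)=\sum_{j\ge0}(z/2)^{2j}/j!^2$ is the modified Bessel function.

The limits in (c) and (d) lie in $(0,\infty)$ almost surely, so the orders $n^{3/4}$ and $n^{1/2}$ are exact. Part (c) also gives the width of the transition: a change of order $n^{-1/4}$ in risk attitude has a first-order effect on $R_n$.

The moment condition in (a) cannot be lowered. For any $r<1$, a Pareto law with index in $(\max\{r,1/2\},1)$ has a finite $r$th moment, yet a positive fraction of actions is eliminated. The proof of the first claim in (a) uses one payoff matrix at a time, so it also covers symmetric games.

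**Remark 1.** If $F$ has tail index $1/2$ but is not critical, we prove only that $R_n/n\to0$. We leave open distributions with infinite mean that are irregular or unbounded below.

### 4.1 From games to decision problems

The proof has two ingredients of independent interest. The first reduces iterated elimination to two one-person problems. Let
$$g_i(k):=|N_i([k])|,\qquad k=0,1,\dots,n,$$
be the number of undominated actions when player $i$ contemplates only the first $k$ cases. The random functions $g_1$ and $g_2$ are independent and weakly increasing.

**Proposition 1.** Let the matrices $U_1$ and $U_2$ be independent, each with i.i.d. entries. Then $R_n$ has the same distribution as
$$\max\{k\in\{0,\dots,n\}:g_1(g_2(k))\ge k\}.$$

*Proof.* Let $A^0:=[n]$, $C^j:=N_2(A^{j-1})$ and $A^j:=N_1(C^j)$. These sets decrease in $j$, and $|A^n|=R_n$. Let $a^0:=n$, $c^j:=g_2(a^{j-1})$ and $a^j:=g_1(c^j)$. Then $a^n$ is the displayed maximum. It suffices to show that $(|A^j|,|C^j|)_{j\le n}$ and $(a^j,c^j)_{j\le n}$ have the same law.

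Fix weakly decreasing sequences of sizes $(a_j)$ and $(c_j)$, with $a_0=n$. Let $\mathcal A$ and $\mathcal C$ be the collections of decreasing chains of subsets of $[n]$ with these sizes. By independence, the probability that $(|A^j|,|C^j|)=(a_j,c_j)$ for all $j$ is
$$\sum_{(A_j)\in\mathcal A}\ \sum_{(C_j)\in\mathcal C}\mathbf P\big(N_1(C_j)=A_j\ \forall j\big)\;\mathbf P\big(N_2(A_{j-1})=C_j\ \forall j\big).$$
Any two chains with the same sizes differ by a permutation, and the law of $U_1$ is invariant under separate permutations of rows and columns. So the first factor does not depend on the chains. Taking $C_j=[c_j]$ and summing over $\mathcal A$ shows that it equals $\mathbf P(g_1(c_j)=a_j\ \forall j)/|\mathcal A|$. Likewise, the second factor equals $\mathbf P(g_2(a_{j-1})=c_j\ \forall j)/|\mathcal C|$. The sum is therefore the probability that $(a^j,c^j)=(a_j,c_j)$ for all $j$. ∎

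From now on, we identify $R_n$ with this maximum. The second ingredient describes a single round.

**Proposition 2.** If $F$ has tail index $\alpha\in(0,1)$, then $g_i(\lfloor bn\rfloor)/n\to h_\alpha(b)$ in probability for every $b\in(0,1]$.

The idea is as follows. With positive payoffs, define an action's *share* in a case to be its payoff divided by the highest payoff in that case. If an action's shares sum to less than one, then a mixture of the case-by-case best actions dominates it. The converse is nearly true when tails are heavy, because a rival rarely does well in two of the few cases that matter for the action. The sum of shares over $bn$ cases behaves like $\sigma_\alpha(b)$.

Together, the propositions show that iterated elimination follows the map $b\mapsto h_\alpha(b)$. By (1),
$$h_\alpha(b)=b+\tfrac12(\kappa(\alpha)-1)b^2+O(b^3). \tag{4}$$
The slope at zero is $1$ for every $\alpha$, so the quadratic term decides whether a small surviving set can sustain itself. Informally, a pair of cases shares a best response at rate $1/n$, and justifies a compromise at rate $\kappa(\alpha)/n$.

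Parts (c) and (d) need much finer estimates, since they concern sets of size $o(n)$. With $k$ cases, the numbers of coincidences and compromises fluctuate by about $k/\sqrt n$. For $\alpha<1/2$, the drift is of order $-k^2/n$, and elimination stalls where these balance, at $k\approx\sqrt n$. For $\alpha=1/2$, the drift is of order $-k^3/n^2$, and they balance at $k\approx n^{3/4}$.

## 5 Applications

In this section, we translate the results into coefficients of risk-aversion, and apply them to Pareto frontiers.

### 5.1 Constant risk-aversion

Let monetary payoffs be standard exponential, and let both players have constant absolute risk-aversion $a\in\mathbf R$. For $a<0$, utility is Pareto with index $1/|a|$. Theorem 1 yields the following.

| Risk-aversion | Rationalisable actions |
|---|---|
| $a>-1$ | all $n$, w.h.p. |
| $a=-1$ | $n-o(n)$ |
| $-2<a<-1$ | $(b^*(1/\lvert a\rvert)+o(1))\,n$ |
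| $a=-2$ | order $n^{3/4}$ |
| $a<-2$ | order $n^{1/2}$ |

If instead money is Pareto with index $\xi$ and relative risk-aversion is a constant $\rho<1$, then $\alpha=\xi/(1-\rho)$. The two thresholds are now $\rho=1-2\xi$ and $\rho=1-\xi$.

Iteration greatly amplifies the effect of risk attitude. At $\alpha=1/2$, a fraction $h_{1/2}(1)\approx0.79$ of actions survives the first round, but a vanishing fraction is rationalisable. At $\alpha=0.6$, the rationalisable fraction is already about $0.8$.

Curello, Sinander and Whitmeyer (2026) show that concavity is needed everywhere if the undominated set is to expand in every problem. For the size of the set in a typical large game, one number matters. If payoffs are positive and $\phi>0$ has a continuous positive derivative with $u\phi'(u)/\phi(u)\to\gamma\in(0,\infty)$, then applying $\phi$ divides the tail index by $\gamma$, whatever the curvature of $\phi$.

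### 5.2 Pareto frontiers

Let there be $n$ allocations and $\lfloor bn\rfloor$ individuals, where $b\le1$, with i.i.d. atomless payoffs of tail index $\alpha<1$. W.h.p., no allocation is Pareto-dominated by another, since a given pair is ranked with probability $2^{1-\lfloor bn\rfloor}$.

Lotteries change this. By Proposition 2, the fraction of allocations to which no lottery is unanimously strictly preferred tends to $h_\alpha(b)$. A fraction $1-e^{-b}$ of all allocations are somebody's favourite. The remaining part of the frontier, $h_\alpha(b)-(1-e^{-b})$, consists of compromises, and it grows with $\alpha$.

## 6 Unequal players

So far, the players have had the same risk attitude and the same number of actions. We relax each assumption in turn.

**Theorem 2.** Let player $i$'s payoffs be drawn from a distribution with tail index $\alpha_i\in(0,1)$, and let $\bar\kappa:=\frac12(\kappa(\alpha_1)+\kappa(\alpha_2))$.

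**(a)** If $\bar\kappa<1$, then $R_n^2/n\Rightarrow\tau$, where $\tau$ has density (3) with $\kappa=\bar\kappa$.

**(b)** If $\bar\kappa>1$, then there is a $b>0$ such that $R_n\ge bn$ w.h.p.

The players' risk attitudes are thus perfect substitutes when measured by $\kappa$. Since $\kappa(2/3)>2$, a single player with index at least $2/3$ prevents the collapse of the rationalisable set, however low her opponent's index.

Now let $F$ be atomless with bounded support, and let $U\sim F$. Define
$$I(u):=\sup_{t\ge0}\left\{tu-\log\mathbf Ee^{tU}\right\}\qquad\text{and}\qquad c(F):=\mathbf E\,I(U).$$
We have $0<c(F)\le1$, because $I$ is positive above the mean and $I(u)\le-\log(1-F(u))$.

**Theorem 3.** Let player 1 have $n$ actions and player 2 have $k$, where $k\to\infty$ and $k^{-1}\log n\to c\in(0,\infty)$. The fraction of player 1's actions that are rationalisable tends in probability to $1$ if $c<c(F)$, and to $0$ if $c>c(F)$. Applying a strictly increasing and strictly concave transformation to payoffs strictly increases $c(F)$.

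With bounded payoffs, then, risk attitude is asymptotically irrelevant in balanced games, but in unbalanced ones it changes exponentially the number of actions that a player can have before most are eliminated.

# Appendices

## A Properties of $h_\alpha$

**Lemma 1.**

(a) $\kappa(\alpha)$ is the area of $\{(y,y')\in(1,\infty)^2:y^{-1/\alpha}+y'^{-1/\alpha}>1\}$.

(b) With $\epsilon:=\alpha-\frac12$ near $0$ and $b\le2$,
$$h_\alpha(b)-b=\pi\epsilon b^2-\tfrac{\pi}{12}b^3+O(\epsilon^2b^2+|\epsilon|b^3+b^4).$$

(c) If $\alpha\le1/2$, then $h_\alpha(b)<b$ for all $b>0$. If $\alpha>1/2$, then there is a $b^*(\alpha)\in(0,1)$ such that $h_\alpha(b)-b$ is positive on $(0,b^*(\alpha))$ and negative beyond it. It has the limits stated in Theorem 1(b).

(d) If $\kappa(\alpha_1)+\kappa(\alpha_2)<2$, then $h_{\alpha_1}(h_{\alpha_2}(b))<b$ for all $b>0$.

*Proof.* (a) Substituting $z=y^{-1/\alpha}$, the area is $\alpha\int_0^1z^{-\alpha-1}((1-z)^{-\alpha}-1)\,\mathrm dz$. For $a>0$,
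$$\int_0^1z^{a-1}\left((1-z)^{-\alpha}-1\right)\mathrm dz=\frac{\Gamma(a)\Gamma(1-\alpha)}{\Gamma(a+1-\alpha)}-\frac1a.$$
Both sides extend analytically to $a>-1$. Set $a=-\alpha$.

(b) Use (1), together with $1/\Gamma(-2\epsilon)=-2\epsilon+O(\epsilon^2)$, $\Gamma(1/2)=\sqrt\pi$ and $\Gamma(-1/2)=-2\sqrt\pi$.

(c) Since $Y_\alpha$ increases with $\alpha$, so does $h_\alpha$, by (2). Hence for $\alpha\le1/2$, we have $h_\alpha(b)\le\operatorname{erf}(b\sqrt\pi/2)<b$.

For $\alpha>1/2$, the density $h_\alpha'$ is analytic and unimodal, with $h_\alpha'(0)=1$ and $h_\alpha''(0)>0$ by (4). So $h_\alpha(b)-b$ first strictly rises and then strictly falls. It is negative at $b=1$, so $b^*$ exists. Part (b) gives $b^*\sim12\epsilon$. As $\alpha\uparrow1$, we have $Y_\alpha(b)\uparrow\infty$ almost surely for each $b>0$. Hence $h_\alpha(b)\to1$, and so $b^*\to1$.

(d) As $\kappa(2/3)=1+\Gamma(1/3)^2/(3\Gamma(2/3))>2$, both indices are below $2/3<\alpha_*$. Write $h_i:=h_{\alpha_i}$ and $c_i:=1-\kappa(\alpha_i)$. Log-concavity and (4) give $h_i'(b)\le e^{-c_ib}$. Integrating, and using $z/(1-e^{-z})\ge1+z/2$ for real $z$, we obtain
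$$\frac1{h_i(b)}\ge\frac1b+\frac{c_i}2.$$
Applying this twice gives $1/h_1(h_2(b))\ge1/b+(c_1+c_2)/2>1/b$. ∎

## B Proof of Theorem 1(a) for finite means

It suffices to show that $N_i([n])=[n]$ w.h.p. for each $i$. Drop the subscript. The claim is trivial if $F$ is degenerate, so assume that it is not.

Let $U\sim F$. Choose $c>\mathbf EU$ with $q:=\mathbf P(U>c)>0$, then $\gamma\in(0,1)$ with $\mathbf EU<c-\gamma$, and put $\delta:=q\gamma/4$. For $L>0$, let $U'$ be $U$ clipped to $[-L,L]$, and let $U'':=\max\{U-L,0\}$. Then $U\le U'+U''$. Fix $L$ so large that $\mathbf EU'\le c-\gamma$ and $\mathbf EU''\le\delta/4$.

For each action $z$, delete cases in decreasing order of $U''(z,\cdot)$ until the remaining values sum to at most $\delta n$. Let $\Xi_z$ be the set deleted. We claim that $\mathbf E|\Xi_z|\to0$.

By the law of large numbers, $\mathbf P(|\Xi_z|>0)\to0$. If $|\Xi_z|>j\ge1$, then one of two things happens.

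- At least $j$ of the values exceed $n/\sqrt j$. The expected number of such values is at most $\sqrt j$, so this has probability at most $j^{j/2}/j!$.
- The values not exceeding $n/\sqrt j$ sum to more than $\delta n$. By Chernoff's bound, this has probability at most $\exp(-\sqrt j\,[\delta-(e-1)\mathbf EU''])\le e^{-\delta\sqrt j/2}$.

These bounds are summable in $j$ and free of $n$, so the claim follows by dominated convergence. Hence $\Xi:=\bigcup_z\Xi_z$ satisfies $|\Xi|/n\to0$ in probability.

Let $S_x:=\{s:U(x,s)>c\}$. By Hoeffding's inequality and a union bound, w.h.p. all pairs $z\ne x$ satisfy
$$\sum_{s\in S_x}(U'(z,s)-c)\le-q\gamma n/2.$$
Thus w.h.p., for all such pairs,
$$\sum_{s\in S_x\setminus \Xi}(U(z,s)-c)\le-\tfrac12q\gamma n+(L+|c|)|\Xi|+\delta n<0.$$
In particular, $S_x\setminus \Xi$ is non-empty. Under the uniform belief on this set, $x$ earns more than $c$ and every other action earns less. ∎

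## C A coupling

Fix a player, and drop her subscript. Adding a constant if necessary, let $F$ be concentrated on $(0,\infty)$. Define $Q(w):=\inf\{u:F(u)\ge e^{-w}\}$ for $w>0$. The function $Q$ is positive and weakly decreasing, and it maps a standard exponential variable to one with law $F$.

### C.1 Construction

Give each action $x$ an independent copy of the Poisson process of section 2.2, with associated $W^x$ and $Y^x_\beta$. Let $Y^x_{\beta,\Lambda}$ be the part of $Y_\beta^x$ contributed by heights in $(1,\Lambda]$.

Let $\Theta_s$ be the time of the $s$th win overall, with $\Theta_0:=0$, and let $x_s$ be its owner. *Window* $s$ is the interval $(\Theta_{s-1},\Theta_s]$, and $\theta_s$ is its length. Put $y(x_s,s):=1$. For $x\ne x_s$, let $y(x,s)$ be the least height among $x$'s points in window $s$. Set
$$U(x,s):=Q(\theta_s\,y(x,s)).$$
The lengths $\theta_s$ are exponential with rate $n$, the owners $x_s$ are uniform, and the excesses $\theta_s(y(x,s)-1)$ for $x\ne x_s$ are standard exponential, all independently. This is the joint law of the minimum, minimiser and excesses of $n$ independent standard exponentials. So the entries of $U$ are i.i.d. with law $F$.

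The share $r(x,s):=U(x,s)/U(x_s,s)$ lies in $(0,1]$. Shares give two tests.

**(T1)** If $\sum_{s\le k}r(x,s)<1$, then $x\notin N([k])$. Indeed, give $x_s$ a weight proportional to $r(x,s)$. Since payoffs are positive, this mixture earns more than $U(x,s)$ in each case $s\le k$.

**(T2)** If $x$ maximises $\sum_{s\in S}r(\cdot,s)$ for some non-empty $S\subseteq[k]$, then $x\in N([k])$. Indeed, $x$ is a best response to the belief on $S$ proportional to $1/U(x_s,s)$.

Let $\ell:=3n^{-1}\log n$. The event $\mathcal E:=\{\theta_s\le\ell\text{ for all }s\le n\}$ holds w.h.p. By the strong law of large numbers, $\sup_{k\ge\sqrt n}|n\Theta_k/k-1|\to0$ in probability.

### C.2 Upper and lower bounds

Consider parameters $0<\beta_-\le\beta_+<1$, $\eta\in[0,1)$, $\delta\ge0$, $\Lambda>1$, $\zeta>0$, $1\le y_1\le y_2$ and an integer $m\ge2$. Call them *admissible* if for all $\theta\in(0,\ell]$:

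- **(A1)** $Q(\theta y)/Q(\theta)\le(1+\eta)y^{-1/\beta_+}+\delta\theta$ for all $y\ge1$;
- **(A2)** $Q(\theta y)/Q(\theta)\ge(1-\eta)y^{-1/\beta_-}$ for all $y\in[1,\Lambda]$;
- **(A3)** $mQ(\theta y_1)\le Q(\theta)$ and $mQ(\theta y_2)\le\zeta Q(\theta)$.

Define
$$J^x_+:=\inf\{t:(1+\eta)Y^x_{\beta_+}(t)+\delta t\ge1\},\qquad J^x_-:=\inf\{t:(1-\eta)Y^x_{\beta_-,\Lambda}(t)\ge1+\zeta\}.$$
Let $p_\pm$ be their distribution functions, and note that $p_-\le p_+$. Let
$$G_\pm(t):=\big|\{x:W^x(t)\ge1\text{ or }J^x_\pm\le t\}\big|.$$

**Lemma 2.** Fix admissible parameters and $t^*>0$. There is a random integer $K\ge0$ such that on $\mathcal E$, for all $k\le n$,
$$g(k)\le G_+(\Theta_k),\qquad\text{and}\qquad g(k)\ge G_-(\Theta_k)-K\ \text{ if }\Theta_k\le t^*.$$
Moreover,
$$\mathbf E[K\mathbf 1_{\mathcal E}]\le n\,\mathbf P(\mathrm{Poisson}(\Lambda t^*)>m)+n\,p_-(t^*)\,m^2\left(\ell/t^*+n\ell^2y_1y_2\right). \tag{5}$$

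*Proof.* Suppose that $W^x(\Theta_k)=0$ and $J^x_+>\Theta_k$. By (A1),
$$\sum_{s\le k}r(x,s)\le(1+\eta)Y^x_{\beta_+}(\Theta_k)+\delta\Theta_k<1.$$
So (T1) gives the upper bound.

For the lower bound, call a point *low* if its time is at most $t^*$ and its height is in $(1,\Lambda]$. Let $S^x$ be the set of windows $s\le n$ containing a low point of $x$. Call $x$ *spoilt* if $J^x_-\le t^*$ and at least one of the following holds:

1. $x$ has more than $m$ low points;
2. two low points of $x$ are within time $\ell$ of each other;
3. there are $z\ne x$ and distinct $s,s'\in S^x$ with $y(z,s)\le y_1$ and $y(z,s')\le y_2$.

Let $K$ be the number of spoilt actions.

Work on $\mathcal E$, with $\Theta_k\le t^*$. If $W^x(\Theta_k)\ge1$, then $x\in N([k])$ by (T2) with a singleton $S$. Suppose instead that $W^x(\Theta_k)=0$, that $J^x_-\le\Theta_k$, and that $x$ is not spoilt. Let $S:=S^x\cap[k]$. Each window in $S$ contains exactly one low point of $x$, so (A2) gives
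$$\sum_{s\in S}r(x,s)\ge(1-\eta)Y^x_{\beta_-,\Lambda}(\Theta_k)\ge1+\zeta.$$
Take any $z\ne x$. Either all its heights $y(z,s)$ on $S$ exceed $y_1$, or all but one of them exceed $y_2$. Since $|S|\le m$, (A3) bounds the sum of its shares on $S$ by $1$ in the first scenario and by $1+\zeta$ in the second. So $x\in N([k])$ by (T2).

It remains to prove (5). Event 1 accounts for the first term. For the other two events, suppose that $x$ has at most $m$ low points.

The event $\{J^x_-\le t^*\}$ depends only on the heights of the low points. Given these, their times are i.i.d. uniform on $[0,t^*]$. So event 2 has conditional probability at most $m^2\ell/t^*$.

Next condition on the window lengths and on $x$'s points of height above $1$. This determines $S^x$, $J^x_-$ and $\mathcal E$. For each $z\ne x$, the variables $y(z,s)$ are conditionally independent across $s$. On $\mathcal E$,
$$\mathbf P(y(z,s)\le y\mid\cdot\,)\le1/n+\theta_s(y-1)\le\ell y.$$
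So event 3 has conditional probability at most $nm^2\ell^2y_1y_2$. ∎

By independence of $W^x$ and $J^x_\pm$,
$$\mathbf EG_\pm(t)=n\left[1-e^{-t}(1-p_\pm(t))\right]. \tag{6}$$
Below, $\eta$ and $\delta$ will tend to $0$, and $\beta_+$ will stay in a compact subset of $(0,1)$. By (2) and scaling, uniformly in $t\le2$,
$$\mathbf EG_+(t)=n\,h_{\beta_+}\!\left(t(1+\eta)^{\beta_+}(1-\delta t)^{-\beta_+}\right)=n\left[h_{\beta_+}(t)+O(\eta t+\delta t^2)\right]. \tag{7}$$
Combining (4), (6) and (7) gives
$$p_+(t)=\tfrac12\kappa(\beta_+)t^2+O(t^3+\eta t+\delta t^2). \tag{8}$$

### C.3 Regular parameters

Let $F$ have tail index $\alpha<1$. Fix $\beta_-<\alpha<\beta_+<1$, and fix $\Lambda$, $\zeta$ and $m$.

Definition 1 implies that $\mathrm d\log Q/\mathrm d\log w\to-1/\alpha$ as $w\to0$. So there is a $w_0>0$ such that
$$y^{-1/\beta_-}\le Q(\theta y)/Q(\theta)\le y^{-1/\beta_+}\qquad\text{whenever }y\ge1\text{ and }\theta y\le w_0.$$
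If $\theta\le w_0<\theta y$, then the ratio is at most $Q(w_0)/Q(\theta)\le(\theta/w_0)^{1/\beta_+}$. Hence for large $n$, the parameters are admissible with $\eta=0$, with $\delta=w_0^{-1/\beta_+}\ell^{1/\beta_+-1}\to0$, and with $y_1=y_2$ a large constant.

The event $J_-\le t$ requires at least two points of height in $(1,\Lambda]$. Therefore
$$p_-(t)=\tfrac12\kappa_-t^2+O(t^3), \tag{9}$$
where $\kappa_-$ is the area of $\{(y,y')\in(1,\Lambda]^2:y^{-1/\beta_-}+y'^{-1/\beta_-}\ge1+\zeta\}$. Write $\kappa_+:=\kappa(\beta_+)$.

To *refine* the parameters means to let $\beta_\pm\to\alpha$, $\Lambda\to\infty$ and $\zeta\to0$ after letting $n\to\infty$. By Lemma 1(a), refining makes $\kappa_\pm\to\kappa(\alpha)$.

We need two consequences of (5).

- If $t^*=2$, then $\limsup_n\mathbf E[K\mathbf 1_{\mathcal E}]/n\le\mathbf P(\mathrm{Poisson}(2\Lambda)>m)$.
- If $t^*$ is a constant times $n^{-1/2}$ and $m=2$, then $K=0$ w.h.p., by (9).

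### C.4 Critical parameters

Consider the setting of Theorem 1(c). Put $\nu:=1/\alpha_n=2+O(n^{-1/4})$, so that $n^\nu\sim n^2$.

Let $Q_0$ be the function $Q$ before payoffs are raised to a power. Criticality gives $1/(-\log F(u))=\sqrt u/c+O(1)$ as $u\to\infty$. Hence $\sqrt{Q_0(w)}=c/w+O(1)$ uniformly in $w>0$. It follows that
$$Q(\theta y)/Q(\theta)=(1/y+O(\theta))^\nu\qquad\text{uniformly in }y\ge1,\ \theta\le\ell. \tag{10}$$
Let $t^*$ be a constant times $n^{-1/4}$, and take
$$\beta_\pm=\alpha_n,\quad\eta=n^{-0.6},\quad\zeta=n^{-0.55},\quad\Lambda=y_2=n^{0.35},\quad y_1=n^{0.06},\quad m=\lceil n^{0.11}\rceil.$$

These are admissible for large $n$. By convexity,
$$(a+a')^\nu\le(1+\eta/2)^{\nu-1}a^\nu+(1+2/\eta)^{\nu-1}a'^\nu\qquad\text{for }a,a'\ge0.$$
So (10) gives (A1), with $\delta=O((\ell/\eta)^{\nu-1})=O(n^{-0.4}\log n)$. It gives (A2) because $\ell\Lambda=o(\eta)$. Finally, (A3) follows from (A1), since $my_1^{-\nu}=O(n^{-0.01})$, $my_2^{-\nu}=O(n^{-0.59})$ and $m\delta\ell=o(n^{-1})$.

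By (8), $p_-(t^*)\le p_+(t^*)=O(n^{-1/2})$. Also $\Lambda t^*=O(n^{0.1})$, so the first term of (5) vanishes in the limit. Thus
$$\mathbf E[K\mathbf 1_{\mathcal E}]=O(n^{0.13}\log^2n)=o(n^{1/4}). \tag{11}$$

We claim that
$$\mathbf EG_\pm(t)=n\,h_{\alpha_n}(t)+o(n^{1/4})\qquad\text{uniformly in }t\le t^*. \tag{12}$$
For $G_+$, this follows from (7). For $G_-$, write $Y:=Y_{\alpha_n}(t)$ and $Y':=Y-Y_{\alpha_n,\Lambda}(t)$. By (2) and (6), it suffices to show that the right-hand side of
$$0\le\mathbf P(Y\ge1)-p_-(t)\le\mathbf P(Y'>\zeta)+\mathbf P(1\le Y<1+4\zeta)$$
is $o(n^{-3/4})$.

The variable $Y'$ is a Poisson sum of terms no larger than $\Lambda^{-\nu}$, with mean $t\Lambda^{1-\nu}/(\nu-1)=O(n^{-0.6})=o(\zeta)$. Chernoff's bound gives $\mathbf P(Y'>\zeta)\le\exp(-\zeta\Lambda^\nu/2)$, and $\zeta\Lambda^\nu\sim n^{0.15}$.

Since $Y=\sigma_{\alpha_n}(t)$ on the independent event $\{W(t)=0\}$,
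$$\mathbf P(1\le Y<1+4\zeta)\le e^t\left[h_{\alpha_n}(t)-h_{\alpha_n}\!\left(t(1+4\zeta)^{-\alpha_n}\right)\right]=O(t\zeta)=O(n^{-0.8}).$$
This proves (12).

## D Proofs of Proposition 2, Theorem 1(a)–(b) and Theorem 2(b)

*Proof of Proposition 2.* Use regular parameters with $t^*=2$. For fixed $t$, $G_\pm(t)$ is binomial. By (6) and (7), in probability,
$$G_+(t)/n\to h_{\beta_+}(t)\qquad\text{and}\qquad G_-(t)/n\to1-e^{-t}\,\mathbf P(Y_{\beta_-,\Lambda}(t)<1+\zeta).$$
Refining makes both limits tend to $h_\alpha(t)$, by (2) and because $\mathbf P(Y_\alpha(t)=1)=0$. Taking $m$ large makes $K/n$ as small as we like, with probability as high as we like. Now apply Lemma 2, using that $G_\pm$ are increasing, $h_\alpha$ is continuous and $\Theta_{\lfloor bn\rfloor}\to b$. ∎

Let the players have indices $\alpha_1,\alpha_2<1$, and put $H:=h_{\alpha_1}\circ h_{\alpha_2}$. Since $g_1$ is increasing and $h_{\alpha_1}$ is continuous, Proposition 2 gives $g_1(g_2(\lfloor bn\rfloor))/n\to H(b)$. Two conclusions follow.

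**(D1)** If $H(b)>b$, then $R_n\ge\lfloor bn\rfloor$ w.h.p.

**(D2)** If $\bar b$ is the largest fixed point of $H$, then $R_n\le(\bar b+\varepsilon)n$ w.h.p. for every $\varepsilon>0$. Indeed, $R_n\le(g_1\circ g_2)^j(n)$ for every $j$, and $H^j(1)\downarrow\bar b$.

Only the upper half of Proposition 2 is needed for (D2). By Lemma 2 and (7), that half also holds in the setting of Theorem 1(c), with $\alpha=1/2$.

Theorem 1(b) follows from (D1), (D2) and Lemma 1(c). Theorem 2(b) follows from (D1), since (4) gives $H(b)=b+(\bar\kappa-1)b^2+O(b^3)$.

For the second claim of Theorem 1(a), make payoffs positive and raise them to a power $\gamma\in(\alpha,2\alpha)$. This transformation is convex, so it weakly lowers $R_n$ by the monotonicity theorem. The new index is $\alpha/\gamma\in(1/2,1)$, and $b^*(\alpha/\gamma)\to1$ as $\gamma\downarrow\alpha$. ∎

Finally, (D2) and Lemma 1(c)–(d) give
$$R_n/n\to0\text{ in probability} \tag{13}$$
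in the settings of Theorem 1(c), Theorem 2(a) and Remark 1.

## E Proofs of Theorem 1(c)–(d) and Theorem 2(a)

Theorem 1(d) is a special case of Theorem 2(a). We treat two regimes together.

- In the *subcritical* regime (Theorem 2(a)), let $a_n:=n^{1/2}$ and $d_n:=1$. Use regular parameters with $m=2$, choosing each player's $\beta_+$ so that the average $\bar\kappa_+$ of the two values of $\kappa_+$ is below $1$. Define $\bar\kappa_-$ similarly.
- In the *critical* regime (Theorem 1(c)), let $a_n:=n^{3/4}$ and $d_n:=n^{1/4}$, and use critical parameters.

### E.1 Fluctuations

Processes converge in the Skorokhod $J_1$ topology. We use three standard facts. In the first two, $X(t)$ counts how many of $n$ i.i.d. random times with distribution function $q$ are at most $t$.

**(F1)** If $q(\bar t)\le1/2$, then $\mathbf E\sup_{t\le\bar t}(X(t)-nq(t))^2\le8nq(\bar t)$. This is Doob's inequality for the martingale $(X-nq)/(1-q)$.

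**(F2)** Let $q=q_n$, and suppose that $nq_n(\varepsilon_nt)/d_n^2\to v(t)$ for each $t$, with $v$ continuous. If $d_n=1$, then $X(\varepsilon_nt)\Rightarrow P(v(t))$ for a unit Poisson process $P$. If $d_n\to\infty$ and $d_n^2/n\to0$, then $(X-nq_n)(\varepsilon_nt)/d_n\Rightarrow B(v(t))$. Both follow by representing uniform order statistics as normalised Poisson arrival times.

**(F3)** Convergence is preserved by weakly increasing time changes that tend locally uniformly to the identity (Whitt, 2002, Theorem 13.2.2). It is also preserved by addition when the limits have no common jumps.

Let $D_\pm(t):=G_\pm(t)-\sum_xW^x(t)$, so that $G_\pm(\Theta_k)-k=D_\pm(\Theta_k)$. We have
$$D_\pm(t)=\sum_x\Big[\mathbf 1\{J^x_\pm\le t\}-\mathbf 1\{W^x(t)\ge2\}-\mathbf 1\{J^x_\pm\le t,\,W^x(t)\ge1\}-\sum_{j\ge3}\mathbf 1\{W^x(t)\ge j\}\Big]. \tag{14}$$
Summed over $x$, each indicator in (14) is a process of the kind covered by (F1) and (F2). Their distribution functions are, in order, $p_\pm(t)$, at most $t^2/2$, at most $tp_\pm(t)$, and at most $t^j/j!$.

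**Lemma 3.** There are $C,\varepsilon_0>0$ such that for large $n$, all positive $t_0\in[\eta,\varepsilon_0]$, all $c>0$ and $e\in\{2,3\}$,
$$\mathbf P\left(|D_+(t)-\mathbf ED_+(t)|\ge cnt^e\text{ for some }t\in[t_0,\varepsilon_0]\right)\le\frac{C}{c^2\,n\,t_0^{2e-2}}.$$

*Proof.* For $\bar t\in[\eta,2\varepsilon_0]$, (8) gives $p_+(\bar t)=O(\bar t^{\,2})$. By (14), (F1) and Minkowski's inequality, $\sup_{t\le\bar t}|D_+-\mathbf ED_+|$ has $L^2$ norm $O(\sqrt n\,\bar t)$. Apply Chebyshev's inequality on each interval $[2^jt_0,2^{j+1}t_0]$, and sum over $j$. ∎

**Lemma 4.** The process $t\mapsto D_\pm(ta_n/n)/d_n$ converges in distribution. In the subcritical regime, the limit is $P(\kappa_\pm t^2/2)-P'(t^2/2)$, for independent unit Poisson processes $P$ and $P'$. In the critical regime, it is $B(t^2)+\pi\lambda t^2-\pi t^3/12$.

*Proof.* The first two terms of (14) are independent, as they involve disjoint ranges of heights.

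In the subcritical regime, (F2) applies to them with $v(t)=\kappa_\pm t^2/2$ and $v(t)=t^2/2$, by (8) and (9). On bounded intervals, the other terms have expected total $O(n^{-1/2})$, so they vanish w.h.p.

In the critical regime, (4), (6) and (12) show that (F2) applies to both terms with $v(t)=t^2/2$. Their centred difference therefore converges to $B(t^2)$. By (F1), the other terms, once centred, have supremum of order $n^{1/8}$ in $L^2$. By (12) and Lemma 1(b), the scaled mean converges locally uniformly to $\pi\lambda t^2-\pi t^3/12$. ∎

### E.2 Tightness

**Lemma 5.** In both regimes, $\lim_{T\to\infty}\limsup_n\mathbf P(R_n>Ta_n)=0$.

*Proof.* By (13), it suffices to show, for some fixed $\varepsilon>0$, that $g_1(g_2(k))<k$ for all $k\in[2Ta_n,\varepsilon n/4]$, outside an event whose probability vanishes as $n\to\infty$ and then $T\to\infty$. W.h.p., every $k\in[Ta_n,\varepsilon n/2]$ satisfies $\Theta_k\in[Ta_n/(2n),\varepsilon]$ and $g(k)-k\le D_+(\Theta_k)$.

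In the critical regime, take $\varepsilon$ small and $T$ large. For large $n$, (7) and Lemma 1(b) give $\mathbf ED_+(t)\le-nt^3/5$ on $[Tn^{-1/4}/2,\varepsilon]$. By Lemma 3 with $e=3$, $D_+$ is negative on this interval outside an event of probability $O(T^{-4})$. Then $g_i(k)<k$ for both players and all $k$ in the range, whence $g_1(g_2(k))\le g_1(k)<k$.

In the subcritical regime, fix $c>0$ with $\bar\kappa_+-1+7c<0$. For small $\varepsilon$ and large $n$, (4) and (7) give $\mathbf ED_+(t)\le\big(\frac12(\kappa_+-1)+c\big)nt^2$ on $[0,\varepsilon]$. By Lemma 3 with $e=2$, outside an event of probability $O(T^{-2})+o(1)$, each player satisfies
$$g(k)\le k+\left(\tfrac12(\kappa_+-1)+3c\right)k^2/n\qquad\text{for all }k\in[T\sqrt n,\varepsilon n/2].$$
For $k\in[2T\sqrt n,\varepsilon n/4]$, the integer part of this bound on $g_2(k)$ is $(1+O(\varepsilon))k$, so it lies in the range where the bound on $g_1$ applies. As $g_1$ is increasing,
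$$g_1(g_2(k))\le k+\left(\bar\kappa_+-1+6c+O(\varepsilon)\right)k^2/n.$$
This is less than $k$ when $\varepsilon$ is small. ∎

### E.3 The limit laws

Fix $0<v<T$, and let $t^*:=3Ta_n/n$. For each player, define the weakly increasing functions
$$g^+(k):=G_+(\Theta_k)\qquad\text{and}\qquad g^-(k):=\max\{G_-(\Theta_k)-K,0\}.$$
By Lemma 2, w.h.p. $g\le g^+$ everywhere and $g\ge g^-$ on $[0,2Ta_n]$. By section C.3 and (11), $K/d_n\to0$ in probability. Also $n\Theta_{\lfloor ta_n\rfloor}/a_n\to t$ locally uniformly, in probability. So by (F3), the processes
$$Z^\pm_{i,n}(t):=\frac{g_i^\pm(\lfloor ta_n\rfloor)-\lfloor ta_n\rfloor}{d_n}$$
converge to the limits in Lemma 4, independently across players.

Now put
$$\Delta_n^\pm(t):=\frac{g_1^\pm(g_2^\pm(\lfloor ta_n\rfloor))-\lfloor ta_n\rfloor}{d_n}=Z^\pm_{2,n}(t)+Z^\pm_{1,n}\!\left(g_2^\pm(\lfloor ta_n\rfloor)/a_n\right).$$
Since $d_n/a_n\to0$, the inner time change tends to the identity. By (F3), $\Delta_n^\pm$ converges to the sum $Z^\pm$ of the two players' limits. By Proposition 1 and monotonicity,
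$$\mathbf P\Big(\sup_{[v,T]}\Delta_n^-\ge0\Big)-o(1)\le\mathbf P(R_n\ge\lfloor va_n\rfloor)\le\mathbf P\Big(\sup_{[v,T]}\Delta_n^+\ge0\Big)+\mathbf P(R_n>Ta_n)+o(1). \tag{15}$$
The limits are almost surely continuous at $v$ and $T$, so the suprema converge in distribution.

*Critical regime.* Both $Z^+$ and $Z^-$ have the law of
$$Z(t)=B(2t^2)+2\pi\lambda t^2-\pi t^3/6.$$
The supremum of $Z$ over $[v,T]$ is the Gaussian variable $Z(v)$ plus an independent variable, so it has no atom at $0$. Let $n\to\infty$ and then $T\to\infty$ in (15), using Lemma 5. We obtain
$$\mathbf P(R_n\ge\lfloor va_n\rfloor)\to\mathbf P(Z(t)\ge0\text{ for some }t\ge v).$$
This proves Theorem 1(c). The limit is positive and finite by the law of the iterated logarithm at $0$ and at $\infty$.

*Subcritical regime.* Here $Z^\pm(t)=V^\pm(t^2)$, where $V^\pm$ is a random walk on the integers, started at $0$, which steps up at rate $\bar\kappa_\pm<1$ and down at rate $1$. All the suprema are integers, so '$\ge0$' may be replaced by '$>-1/2$', and the probabilities in (15) converge. Let $\tau_\pm:=\sup\{w:V^\pm(w)\ge0\}$. Letting $T\to\infty$ shows that every limit point of $\mathbf P(R_n\ge\lfloor v\sqrt n\rfloor)$ lies between $\mathbf P(\tau_->v^2)$ and $\mathbf P(\tau_+>v^2)$.

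It remains to compute these laws. A walk with up-rate $\kappa<1$ is at $0$ at time $w$ with probability $e^{-(1+\kappa)w}I_0(2\sqrt\kappa\,w)$. It then steps down at rate $1$, and never returns with probability $1-\kappa$. So its last exit time has density (3), which is continuous in $\kappa$. Refining the parameters makes $\bar\kappa_\pm\to\bar\kappa$. This proves Theorem 2(a), and hence Theorem 1(d). ∎

## F Proof of Theorem 3

Write $\psi(t):=\log\mathbf Ee^{tU}$. Fix an action $x$ of player 1, and put $u_s:=U_1(x,s)$.

*Suppose that $c<c(F)$.* Let $I_L(u):=\max_{t\in[0,L]}\{tu-\psi(t)\}$. By monotone convergence, we may fix $L$ with $\mathbf EI_L(U)>c$. Let $t_s$ attain $I_L(u_s)$. Given $(u_s)$, Chernoff's bound shows that each $z\ne x$ satisfies $\sum_st_sU_1(z,s)\ge\sum_st_su_s$ with probability at most $\exp(-\sum_sI_L(u_s))$. By the law of large numbers and a union bound, w.h.p. $x$ is a best response to the belief proportional to $(t_s)$.

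So player 1's undominated set $A$ has $|A|/n\to1$ in probability. It is independent of $U_2$. Given $A$, the probability that some action of player 2 is a best response to no member of $A$ is at most $k(1-1/k)^{|A|}$, which tends to $0$. Hence w.h.p. every profile in $A\times[k]$ is rationalisable.

*Suppose that $c>c(F)$.* It suffices to show that $x$ is dominated w.h.p. Let $\bar u$ be the top of the support. The function $I$ is continuous below $\bar u$, and $-\log(1-F(U))$ is standard exponential. So we may choose $u_0<\bar u$ and then $\varepsilon\in(0,\bar u-u_0)$ such that
$$c':=\mathbf E\left[I(U+\varepsilon);\,U\le u_0\right]+\mathbf E\left[-\log(1-F(U));\,U>u_0\right]<c.$$

Condition on $(u_s)$, and define laws $\mu_s$ as follows.

- If $u_s>u_0$, let $\mu_s$ be $F$ conditioned on $(u_s,\infty)$.
- Otherwise, let $\mu_s$ be the exponential tilt of $F$ by the $t\ge0$ that attains $I(u_s+\varepsilon)$. This law has mean at least $u_s+\varepsilon$ and relative entropy $I(u_s+\varepsilon)$, and these tilts are uniformly bounded.

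Let $\mu:=\bigotimes_s\mu_s$, and let $M$ be its density with respect to $F^{\otimes k}$. Under $\mu$, $\log M$ has variance $O(k)$. Its mean divided by $k$ tends to $c'$ in probability, by the law of large numbers for $(u_s)$. Fix $c''\in(c',c)$. Then $\mu(M\le e^{c''k})\to1$ in probability.

Accept each row $z\ne x$ independently with probability $e^{-c''k}M\,\mathbf 1\{M\le e^{c''k}\}$, evaluated at that row. W.h.p., at least $k$ rows are accepted. Accepted rows are i.i.d., with law $\mu$ conditioned on $\{M\le e^{c''k}\}$. Under this law, coordinate $s$ exceeds $u_s$ almost surely if $u_s>u_0$. Because payoffs are bounded, w.h.p. every other coordinate has mean at least $u_s+\varepsilon/2$. By Hoeffding's inequality and a union bound over cases, the uniform mixture of $k$ accepted rows strictly dominates $x$ w.h.p.

*Monotonicity.* For $u<\bar u$, $I(u)$ is the least relative entropy, with respect to $F$, of a law with mean at least $u$. Let $\phi$ be strictly increasing and strictly concave, and let $I^\phi$ be the corresponding function for $\phi(U)$. Let $\mu$ be the law of $U$ attaining $I^\phi(\phi(u))$. It is atomless and satisfies $\int\phi\,\mathrm d\mu\ge\phi(u)$, so its mean $u'$ exceeds $u$ by Jensen's inequality. Hence
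$$I^\phi(\phi(u))\ge I(u')\ge I(u),$$
and the last inequality is strict when $u>\mathbf EU$. Taking expectations completes the proof. ∎
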